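\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Erfc}{Erfc}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The field-road diffusion model: a short proof of the\\ solution formula and of the sharp decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear field-road system couples diffusion in a half-space with diffusion on its boundary. Alfaro, Ducasse and Tr\'eton solved its Cauchy problem explicitly and showed that solutions decay at least like $t^{-N/2}\ln t$. We give a short proof of both results. Their analysis of the roots of a family of cubic polynomials is replaced by a one-line inequality, and by the fact that the road reflects plane waves with a coefficient of modulus one. The argument also removes the logarithm, as they conjectured, and gives the optimal constant for large times.
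\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the \emph{linear} field-road system
\begin{equation}\label{syst}
\left\{
\begin{array}{ll}
\partial_t v=d\Delta v, &\quad t>0,\ x\in\R^{N-1},\ y>0,\\[3pt]
-d\,\partial_y v|_{y=0}=\mu u-\nu v|_{y=0}, &\quad t>0,\ x\in\R^{N-1},\\[3pt]
\partial_t u=D\Delta u+\nu v|_{y=0}-\mu u, &\quad t>0,\ x\in\R^{N-1},
\end{array}
\right.
\end{equation}
with $N\geq2$ and $d,D,\mu,\nu>0$. It describes a population with density $v(t,x,y)$ in a half-space, the field, and density $u(t,x)$ on its boundary, the road. The coefficients $\mu$ and $\nu$ govern the passage from one to the other.

Berestycki, Roquejoffre and Rossi \cite{BRR} proposed this coupling to account for the effect of transportation networks on biological invasions. With a Fisher-KPP reaction in a two-dimensional field, they proved that the road speeds up the invasion exactly when $D>2d$.

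The system without reaction was studied by Alfaro, Ducasse and Tr\'eton \cite{ADT}, with a view to Fujita-type blow-up and to the Allee effect. By a Fourier/Laplace transform they found an explicit solution, and for $D>d$ they bounded it by $\mathcal O(t^{-N/2}\ln t)$. They conjectured that the logarithm is superfluous. The diffusive model has since been derived from a particle system \cite{AMT}, and treated in bounded domains by entropy methods \cite{AC,ACN}. Decay and blow-up for a related exchange system are studied in \cite{Tre}. For dynamical boundary conditions, where the boundary density is tied to the trace of $v$ and is not a separate unknown, explicit kernels are given in \cite{CMN,IKK1,IKK2}, and sharp bounds in \cite{IKK1,IKK2}.

\medskip

Our aim is to prove the two main theorems of \cite{ADT} in a simpler way. We know of no other proof of them, and of no earlier removal of the logarithm. We take for granted only textbook facts: the basic properties of the heat kernel, Fourier inversion, the injectivity of the Laplace transform, and Poisson's formula in a half-plane.

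\section{Main results}\label{s:results}

Points of the field $\R^N_+:=\R^{N-1}\times(0,+\infty)$ are written $X=(x,y)$ or $Z=(z,\omega)$. We prescribe
\begin{equation}\label{data}
v|_{t=0}=v_0\in L^\infty(\R^N_+),\qquad u|_{t=0}=u_0\in L^\infty(\R^{N-1}).
\end{equation}
Solutions are classical for $t>0$, with $v$ and $\partial_yv$ continuous up to $y=0$, and they take their initial values in $L^1_{\rm loc}$.

Convolution in $x$ is denoted by $*$. Convolution in $(t,x)$, the Fourier transform and the Fourier/Laplace transform are
\[
(f\star g)(t):=\int_0^t f(\tau)*g(t-\tau)\,d\tau,\qquad
\wh f:=\int_{\R^{N-1}}e^{-i\xi\cdot x}f\,dx,\qquad
\wt f:=\int_0^\infty e^{-st}\wh f\,dt,
\]
where $\xi\in\R^{N-1}$, $s>0$, and $y$ is a parameter. Throughout,
\[
\kappa:=\frac{\nu}{\sqrt d},\qquad \delta:=(D-d)|\xi|^2,\qquad
P_\delta(\sigma):=\sigma^3+\kappa\sigma^2+(\mu+\delta)\sigma+\kappa\delta .
\]
The first result is \cite[Theorem 2.1]{ADT}, supplemented with the expression \eqref{Lambda-int}.

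\begin{theorem}[Explicit solution]\label{th:solution}
Let $D>d$. Problem \eqref{syst}--\eqref{data} has exactly one bounded solution, namely
\begin{align}
v&=V+\frac{\mu}{\sqrt d}\,\Lambda*u_0+\frac{\mu\nu}{\sqrt d}\,\Lambda\star V|_{y=0},\label{v-sol}\\
u&=E*u_0+\nu\,E\star v|_{y=0},\label{u-sol}
\end{align}
where
\begin{itemize}
\item $V$ is the bounded solution of $\partial_tV=d\Delta V$ in the field, with $\nu V-d\,\partial_yV=0$ on $y=0$ and $V|_{t=0}=v_0$;
\item $E(t,x):=e^{-\mu t}(4\pi Dt)^{-\frac{N-1}{2}}e^{-\frac{|x|^2}{4Dt}}$ is the damped heat kernel of the road;
\item $\Lambda(t,x,y)=(2\pi)^{1-N}\int_{\R^{N-1}}\wh\Lambda(t,\xi,y)\,e^{i\xi\cdot x}\,d\xi$, with, for almost every $\xi$,
\begin{align}
\wh\Lambda(t,\xi,y)&=\frac{e^{-dt|\xi|^2}}{\pi}\int_\R\frac{ik}{P_\delta(ik)}\,e^{-tk^2-iky/\sqrt d}\,dk\label{Lambda-int}\\
&=e^{-dt|\xi|^2-\frac{y^2}{4dt}}\sum_{P_\delta(\lambda)=0}\frac{\lambda}{P_\delta'(\lambda)}\,
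\frac{\Erfc}{\Gamma}\Big(\frac{y-2\lambda\sqrt d\,t}{2\sqrt{dt}}\Big).\label{Lambda-erfc}
\end{align}
Here $\Gamma(z):=e^{-z^2}$ and $\Erfc$ is the complementary error function.
\end{itemize}
\end{theorem}

In \cite{ADT} the three roots $\lambda$ are called $\alpha,\beta,\gamma$, and the numbers $1/P_\delta'(\lambda)$ are called $a,b,c$. The use of the Fourier/Laplace transform for \eqref{syst}, and the polynomial $P_\delta$, come from that paper.

\medskip

The second result concerns large times. Set
\[
m:=\max\Big(\|v_0\|_{L^\infty},\frac\mu\nu\|u_0\|_{L^\infty}\Big),\qquad M:=\|v_0\|_{L^1}+\|u_0\|_{L^1}.
\]

\begin{theorem}[Sharp decay rate]\label{th:decay}
Let $D>d$, and let $v_0$ and $u_0$ be bounded and integrable. For all $t>0$, the bounded solution of \eqref{syst}--\eqref{data} satisfies
\begin{equation}\label{decay}
\max\Big(\|v(t)\|_{L^\infty},\frac\mu\nu\|u(t)\|_{L^\infty}\Big)\leq
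\min\Big(m,\ \frac{2M}{(4\pi dt)^{N/2}}\Big(1+\frac{d}{2\nu^2t}\Big)\Big).
\end{equation}
In particular, the left-hand side is at most $C(m+M)(1+t)^{-N/2}$, with $C=C(N,d,\nu)$.
\end{theorem}

This contains \cite[Theorem 2.2]{ADT}, which gives the bound $(C_1\ln(1+t)+C_2)(1+t)^{-N/2}$ for nonnegative, bounded, compactly supported data. The constant $2$ in \eqref{decay} is optimal (Remark \ref{rem:sharp}), and the same rate holds when $D\leq d$ (Remark \ref{rem:slow}).

Let us explain where the simplification lies. The decay proof in \cite{ADT} starts from \eqref{Lambda-erfc}, whose terms blow up when roots of $P_\delta$ collide. It therefore needs five lemmas describing the roots, bounds on $\Erfc/\Gamma$ and two of its derivatives, and separate arguments near simple, double and triple roots. It also needs the improved decay of $V$, and an estimate of the time convolution in \eqref{v-sol}, which produces the logarithm. We use none of these. We invert the transform of the whole solution along the line $\sigma=ik$, as in \eqref{Lambda-int}. The road then acts only through
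\begin{equation}\label{RT}
R(\sigma):=-\frac{P_\delta(-\sigma)}{P_\delta(\sigma)}\qquad\text{and}\qquad T(\sigma):=\frac{\mu\sigma}{P_\delta(\sigma)}.
\end{equation}
The reflection coefficient $R(ik)$ has modulus one because $P_\delta$ is real, and $T$ is bounded by taking the real part of one identity (Lemma \ref{lem:poly}).

\medskip

Section \ref{s:heat} recalls how the field and road equations are solved separately. Theorem \ref{th:solution} is proved in Section \ref{s:fund} and Theorem \ref{th:decay} in Section \ref{s:decay}. The Appendix contains the two short lemmas on which both proofs rest.

\section{The heat equation in the field and on the road}\label{s:heat}

The material of this section is classical; see \cite[Chapter 14]{CJ} for the Robin kernel. Let $g(t,x)$ be bounded and continuous on $(0,+\infty)\times\R^{N-1}$.

On the road, Duhamel's formula gives the unique bounded distributional solution of $\partial_tu=D\Delta u-\mu u+g$ with datum $u_0$. It is continuous for $t>0$, and
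\begin{equation}\label{road}
u=E*u_0+E\star g,\qquad |u|\leq\max\big(\|u_0\|_{L^\infty},\|g\|_{L^\infty}/\mu\big),\qquad |\nabla u|\leq C(1+t^{-1/2}).
\end{equation}
It is a classical solution if $\nabla_xg$ is locally bounded \cite[Chapter 1]{Fri}.

In the field, we use the kernels
\[
G(t,x,y):=\frac{e^{-\frac{|x|^2+y^2}{4dt}}}{(4\pi dt)^{N/2}},\qquad
K(t,x,y):=-2\int_0^\infty e^{-\nu\ell/d}\,\partial_yG(t,x,y+\ell)\,d\ell\quad(y\geq0).
\]
Integrating by parts in $\ell$, we find
\begin{equation}\label{K}
0\leq K\leq 2G,\qquad \nu K-d\,\partial_yK=-2d\,\partial_yG=\frac yt\,G.
\end{equation}

\begin{lemma}[The Robin problem]\label{lem:robin}
The equation $\partial_tv=d\Delta v$ in the field, with $\nu v-d\,\partial_yv=g$ on $y=0$ and datum $v_0$, has the unique bounded solution $v=V+K\star g$, where
\begin{equation}\label{V}
V(t,X)=\int_{\R^N_+}\big[G(t,x-z,y-\omega)+(K-G)(t,x-z,y+\omega)\big]\,v_0(Z)\,dZ.
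\end{equation}
Moreover $|v|\leq\max(\|v_0\|_{L^\infty},\|g\|_{L^\infty}/\nu)$.
\end{lemma}

\begin{proof}
Both $V$ and $K\star g$ solve the heat equation. By \eqref{K}, they are bounded on finite time intervals, their initial values are $v_0$ and $0$, and $(\nu-d\,\partial_y)V=0$ on $y=0$. Also $(\nu-d\,\partial_y)(K\star g)=(\frac ytG)\star g$ tends to $g$ locally uniformly as $y\to0$, since $\frac ytG$ is an approximate identity in $(t,x)$.

Let $w$ be the difference of two solutions bounded on finite time intervals, and let $\varphi:=(e^{-|X|}-\varepsilon)_+$. Test the equation against $w\varphi^2$. The boundary term is nonpositive, so $\frac{d}{dt}\int w^2\varphi^2\leq2d\int w^2|\nabla\varphi|^2$. Integrating in time, letting $\varepsilon\to0$ and using Gronwall's lemma, we get $w=0$.

The bound follows because $K$ and the bracket in \eqref{V} are nonnegative, while $(v_0,g)=(1,\nu)$ gives $v=1$ by uniqueness.
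\end{proof}

In Fourier/Laplace transforms we always write $\sigma=\sqrt{s+d|\xi|^2}$, so that $s+D|\xi|^2=\sigma^2+\delta$. The transforms of the three kernels are
\begin{equation}\label{transforms}
\wt E=\frac1{\sigma^2+\delta+\mu},\qquad
\wt G=\frac{e^{-\sigma|y|/\sqrt d}}{2\sqrt d\,\sigma},\qquad
\wt K=\frac{e^{-\sigma y/\sqrt d}}{\sqrt d\,(\sigma+\kappa)}.
\end{equation}
The first is immediate, the second is Lemma \ref{lem:inversion} with $F(\sigma)=e^{-\sigma|y|/\sqrt d}$, and the third follows from the second and the definition of $K$.

\section{The solution to the Cauchy problem}\label{s:fund}

We solve the field and road equations alternately, as in the existence proof of \cite{BRR}. The iteration is a geometric series, whose sum is $\Lambda$.

\begin{proof}[Proof of Theorem \ref{th:solution}]
Step $(i)$: existence and uniqueness. By Section \ref{s:heat}, any bounded solution satisfies
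\begin{equation}\label{mild}
v=V+\mu K\star u,\qquad u=E*u_0+\nu E\star v|_{y=0}.
\end{equation}
The second identity is \eqref{u-sol}. Conversely, a bounded continuous pair satisfying \eqref{mild} is a solution. Indeed, the gradient bound in \eqref{road} and $K\leq2G$ show that $\nabla_xv|_{y=0}$ is locally bounded, so $u$ is classical.

Eliminating $v$ from \eqref{mild} leaves
\[
u=f+J\star u,\qquad f:=E*u_0+\nu E\star V|_{y=0},\qquad J:=\mu\nu\,E\star K|_{y=0}\geq0.
\]
By \eqref{transforms},
\begin{equation}\label{J}
\wt J(s,\xi)=\frac{\mu\kappa}{(\sigma+\kappa)(\sigma^2+\delta+\mu)},\qquad\text{so}\qquad
\iint e^{-st}J\,dx\,dt=\wt J(s,0)<1\quad\text{for all }s>0.
\end{equation}
Thus $u\mapsto f+J\star u$ is a contraction for the norm $\sup e^{-t}|u|$. It preserves the complete set of continuous functions with $|u|\leq\nu m/\mu$: for such $u$, Lemma \ref{lem:robin} gives $|V+\mu K\star u|\leq m$, and \eqref{road} applies. Hence there is exactly one bounded solution, and
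\begin{equation}\label{series}
u=f+J\star f+J\star J\star f+\cdots,\qquad |v|\leq m,\qquad \frac\mu\nu|u|\leq m.
\end{equation}

\medskip
Step $(ii)$: the kernel. Inserting this series into $v=V+\mu K\star u$ gives \eqref{v-sol}, with the nonnegative kernel
\[
\Lambda:=\sqrt d\;E\star\big(K+J\star K+J\star J\star K+\cdots\big).
\]
By \eqref{J}, the series converges in $L^1(e^{-st}dx\,dt)$ for all $s>0$ and $y\geq0$. This justifies the rearrangement and shows that
\[
\wt\Lambda=\frac{\sqrt d\,\wt E\wt K}{1-\wt J}
=\frac{e^{-\sigma y/\sqrt d}}{(\sigma+\kappa)(\sigma^2+\delta+\mu)-\mu\kappa}
=\frac{e^{-\sigma y/\sqrt d}}{P_\delta(\sigma)}.
\]
Thanks to the factor $E$, the function $\Lambda(t,\cdot,y)$ is integrable for every $t$, and $\wh\Lambda$ is continuous in $t$. For $\xi\neq0$, Lemma \ref{lem:poly} allows us to take $F(\sigma)=\sigma e^{-\sigma y/\sqrt d}/P_\delta(\sigma)$ in Lemma \ref{lem:inversion}, which gives \eqref{Lambda-int}. By \eqref{key}, this expression is integrable in $\xi$, so Fourier inversion applies.

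\medskip
Step $(iii)$: evaluation of the integral. The discriminant of $P_\delta$ is a polynomial in $\delta$ with leading term $-4\delta^3$. So for almost every $\xi$ the roots are simple, and
\[
\frac{ik}{P_\delta(ik)}=\sum_{P_\delta(\lambda)=0}\frac{\lambda}{P_\delta'(\lambda)}\,\frac1{ik-\lambda}.
\]
By Lemma \ref{lem:poly} we have $\Re\lambda<0$, hence $(ik-\lambda)^{-1}=\int_0^\infty e^{(\lambda-ik)\ell}d\ell$. With $\eta:=y/\sqrt d$, this gives
\[
\frac1\pi\int_\R\frac{e^{-tk^2-ik\eta}}{ik-\lambda}\,dk
=\frac1{\sqrt{\pi t}}\int_0^\infty e^{\lambda\ell-\frac{(\eta+\ell)^2}{4t}}\,d\ell
=e^{-\frac{\eta^2}{4t}}\,\frac{\Erfc}{\Gamma}\Big(\frac{\eta-2\lambda t}{2\sqrt t}\Big),
\]
where we set $\ell=2\sqrt t\,r$ and used $\frac{\Erfc}{\Gamma}(z)=\frac2{\sqrt\pi}\int_0^\infty e^{-r^2-2zr}dr$. Summing over the roots yields \eqref{Lambda-erfc}.
\end{proof}

\section{The decay rate}\label{s:decay}

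From the previous section we need only Step $(i)$.

\begin{proof}[Proof of Theorem \ref{th:decay}]
The bound by $m$ is in \eqref{series}. By \eqref{K} and \eqref{V}, we have $\|V(t,\cdot,y)\|_{L^1}\leq M/\sqrt{\pi dt}$. It then follows from \eqref{mild}--\eqref{series} that $u$ and $v(\cdot,\cdot,y)$ belong to $L^1(e^{-st}dx\,dt)$ for all $s>0$. By \eqref{mild} again, they are integrable in $x$ for every $t>0$, and $\wh u$, $\wh v$ are continuous in $t$. We may therefore take transforms.

Fix $\xi\neq0$. Let $v^\flat(t,X):=\int_{\R^N_+}G(t,X-Z)v_0(Z)\,dZ$ be the first term of \eqref{V}, and set
\[
W(\sigma):=\int_0^\infty e^{-\sigma\omega/\sqrt d}\,\wh v_0(\xi,\omega)\,d\omega .
\]
This function is holomorphic for $\Re\sigma>0$, continuous for $\Re\sigma\geq0$, and bounded there by $\|v_0\|_{L^1}$. By \eqref{V} and \eqref{transforms}, the transform of \eqref{mild} is
\[
\wt v-\wt v^\flat=e^{-\sigma y/\sqrt d}\Big(\frac{W+\mu\wt u}{\sqrt d\,(\sigma+\kappa)}-\frac{W}{2\sqrt d\,\sigma}\Big),
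\qquad
(\sigma^2+\delta+\mu)\,\wt u=\wh u_0+\nu\,\wt v|_{y=0}.
\]
Since $\wt v^\flat|_{y=0}=W/(2\sqrt d\,\sigma)$, the first equation at $y=0$ reads $\sqrt d\,(\sigma+\kappa)\wt v|_{y=0}=W+\mu\wt u$. Solving for the two unknowns gives
\[
\wt u=\frac{\kappa W+(\sigma+\kappa)\wh u_0}{P_\delta(\sigma)},\qquad
\wt v|_{y=0}=\frac{(\sigma^2+\delta+\mu)W+\mu\wh u_0}{\sqrt d\,P_\delta(\sigma)}.
\]
Now $2\sigma(\sigma^2+\delta+\mu)=P_\delta(\sigma)-P_\delta(-\sigma)$. With the notation \eqref{RT}, we therefore have
\[
\wt v-\wt v^\flat=\frac{e^{-\sigma y/\sqrt d}\,(RW+2T\wh u_0)}{2\sqrt d\,\sigma},\qquad
\frac\mu\nu\,\wt u=\frac{2T\big(W+(1+\sigma/\kappa)\wh u_0\big)}{2\sqrt d\,\sigma}.
\]

By Lemma \ref{lem:poly}, both numerators satisfy the assumptions of Lemma \ref{lem:inversion}. We apply that lemma, and add to the first result the usual Fourier integral in $y$ for the free solution $v^\flat$. This gives
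\begin{align}
\wh v(t,\xi,y)&=\frac{e^{-dt|\xi|^2}}{2\pi\sqrt d}\int_\R
\Big[e^{\sigma y/\sqrt d}\,W+e^{-\sigma y/\sqrt d}\,(RW+2T\wh u_0)\Big]_{\sigma=ik}\,e^{-tk^2}dk,\label{v-hat}\\
\frac\mu\nu\,\wh u(t,\xi)&=\frac{e^{-dt|\xi|^2}}{2\pi\sqrt d}\int_\R
\Big[2T\big(W+(1+\sigma/\kappa)\wh u_0\big)\Big]_{\sigma=ik}\,e^{-tk^2}dk.\label{u-hat}
\end{align}
By \eqref{key}, each bracket has modulus at most $2M(1+k^2/\kappa^2)$. Hence
\begin{equation}\label{modes}
\max\Big(|\wh v(t,\xi,y)|,\ \frac\mu\nu|\wh u(t,\xi)|\Big)\leq
\frac{2M}{\sqrt{4\pi dt}}\Big(1+\frac1{2\kappa^2t}\Big)e^{-dt|\xi|^2}.
\end{equation}
Since $(2\pi)^{1-N}\int e^{-dt|\xi|^2}d\xi=(4\pi dt)^{-\frac{N-1}2}$, Fourier inversion gives \eqref{decay}. The last assertion of the theorem follows by using the first bound in \eqref{decay} for $t\leq1$ and the second for $t\geq1$.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
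Let $M_0:=\int v_0+\int u_0$. In the inverse Fourier transforms of \eqref{v-hat} and \eqref{u-hat}, replace $(k,\xi)$ by $(k,\xi)/\sqrt t$ and let $t\to+\infty$. As $\sqrt t\,P_{\delta/t}(\pm ik/\sqrt t)\to\pm i\mu k$, both $R$ and $T$ tend to $1$ for $k\neq0$, so both brackets tend to $2M_0$. By dominated convergence, at every fixed point,
\[
(4\pi dt)^{N/2}\,v(t,X)\to2M_0,\qquad (4\pi dt)^{N/2}\,\frac\mu\nu\,u(t,x)\to2M_0.
\]
For nonnegative data $M_0=M$, so neither the exponent nor the constant $2$ in \eqref{decay} can be improved.
\end{remark}

\begin{remark}[A slow road]\label{rem:slow}
If $D\leq d$, then \eqref{decay} holds with $M$ replaced by $(d/D)^{\frac{N-1}2}M$. Indeed, Step $(i)$ of Section \ref{s:fund} does not use $D>d$. At $\xi=0$, the $x$-Fourier transforms of $E$, of $K$ and of the kernel in \eqref{V} are nonnegative and independent of $D$. At frequency $\xi$ they are multiplied by $e^{-Dt|\xi|^2}$ or by $e^{-dt|\xi|^2}\leq e^{-Dt|\xi|^2}$. Estimating \eqref{series} and \eqref{mild} term by term, we get
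\[
|\wh u(t,\xi)|\leq e^{-Dt|\xi|^2}\,\wh u^\sharp(t,0),\qquad
|\wh v(t,\xi,y)|\leq e^{-Dt|\xi|^2}\,\wh v^\sharp(t,0,y),
\]
where $(v^\sharp,u^\sharp)$ is the solution with data $(|v_0|,|u_0|)$ and road diffusivity $2d$. For this solution, \eqref{modes} holds at $\xi=0$ by continuity. Integrating in $\xi$ proves the claim.
\end{remark}

\appendix
\section{Appendix}

\subsection{An inequality for the polynomials $P_\delta$}

We use the fact that a sum of functions with nonnegative real part cannot be smaller in modulus than the real part of any one of them. This device is familiar from the ``positive real'' functions of network theory \cite{Bru}.

\begin{lemma}[Control of $R$ and $T$]\label{lem:poly}
Let $\delta>0$. Then $P_\delta$ has no root in $\{\Re\sigma\geq0\}$, so that $R$, $T$ and $\sigma T$ are holomorphic and bounded there. Moreover, for all $k\in\R$,
\begin{equation}\label{key}
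|R(ik)|=1,\qquad |T(ik)|\leq\sqrt{1+k^2/\kappa^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $P_\delta(0)=\kappa\delta>0$. If $\Re\sigma\geq0$ and $\sigma\neq0$, then
\[
\Re\,\frac{P_\delta(\sigma)}{\sigma(\sigma+\kappa)}
=\Re\Big(\sigma+\frac\delta\sigma+\frac\mu{\sigma+\kappa}\Big)\geq\frac{\mu\kappa}{|\sigma+\kappa|^2}.
\]
Hence $P_\delta(\sigma)\neq0$ and $|T(\sigma)|\leq|\sigma+\kappa|/\kappa$. The rational functions $R$, $T$ and $\sigma T$ have finite limits at infinity, so they are bounded in the half-plane. Finally, $P_\delta(-ik)=\overline{P_\delta(ik)}$.
\end{proof}

\subsection{Inversion of the Laplace transform}

The next formula is the classical inversion along the branch cut of the square root \cite[Chapter 12]{CJ}. Integrals of the same kind underlie the unified transform method \cite{Fok}.

\begin{lemma}[Inversion formula]\label{lem:inversion}
Let $F$ be bounded and continuous in $\{\Re\sigma\geq0\}$ and holomorphic in $\{\Re\sigma>0\}$, and let $\xi\in\R^{N-1}$. Then
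\[
\phi(t):=\frac{e^{-dt|\xi|^2}}{\pi}\int_\R F(ik)\,e^{-tk^2}\,dk
\]
is the only continuous function on $(0,+\infty)$ whose Laplace transform converges absolutely for all $s>0$ and equals $F(\sigma)/\sigma$, where $\sigma=\sqrt{s+d|\xi|^2}$.
\end{lemma}

\begin{proof}
By Fubini's theorem and Poisson's formula for bounded harmonic functions in a half-plane,
\[
\int_0^\infty e^{-st}\phi(t)\,dt=\frac1\pi\int_\R\frac{F(ik)}{\sigma^2+k^2}\,dk=\frac{F(\sigma)}{\sigma}.
\]
Uniqueness is the injectivity of the Laplace transform.
\end{proof}

\end{document}
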